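\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bsk}{\boldsymbol{k}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bszeta}{\boldsymbol{\zeta}}
\newcommand{\bsDelta}{\boldsymbol{\Delta}}
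\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\YW}{\boldsymbol{Y}+\boldsymbol{W}}
\newcommand{\setu}{\mathfrak{u}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}

\title{Multilevel Quasi-Monte Carlo for Rough Lognormal\\
Diffusion Problems at the Cost of One Solve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an error and cost analysis of a multilevel quasi-Monte Carlo
estimator for linear functionals of the solution of a lognormal diffusion
problem in dimension $d=2,3$. For a Mat\'ern field with \emph{any}
smoothness parameter $\nu>0$, a root mean square error $\varepsilon$ is
reached with a total of $\mathcal O(\varepsilon^{-d/(2\min(\nu,1))-\delta})$
finite element unknowns. Here $\delta>0$ is arbitrary, and $\delta=0$ is
allowed if $\nu<1$. The exponent is that of a single sample on the finest
mesh. To our knowledge, all earlier bounds below the multilevel Monte Carlo
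cost $\varepsilon^{-2}$ require a differentiable coefficient, and hence
$\nu>1$. The estimator is unbiased. It uses a multiresolution expansion of the
field and shifted lattice rules whose generating vector is drawn from a
distribution that does not depend on the problem. Under the hypotheses of
Kuo, Scheichl, Schwab, Sloan and Ullmann [Math.\ Comp.\ 2017], the same rules
have level variance $\mathcal O(h^4N^{-2+\delta})$ for every summability
exponent $q<1$, where $q<2/3$ was needed before.
\end{abstract}

\section{Introduction}

This paper concerns the cost of computing expected values for the standard
model of Darcy flow in a random medium,
\begin{equation}\label{eq:pde}
 -\nabla\cdot(a\nabla u)=f\quad\text{in }D,\qquad u=0\quad\text{on }\partial D .
\end{equation}
Here $D\subset\R^d$ is a bounded Lipschitz polygon or polyhedron,
$d\in\{2,3\}$ unless stated otherwise, and $f\in L^2(D)$. The permeability is
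lognormal,
\begin{equation}\label{eq:field}
 a=\exp\Big(Z_*+\sum_{j\ge1}y_j\psi_j\Big),\qquad
 y_j\sim\mathcal N(0,1)\ \text{i.i.d.},
\end{equation}
with real functions $Z_*,\psi_j\in W^{1,\infty}(D)$. We want to compute
$\E[F]$, where $F:=\cG(u):=\int_Dgu\rd x$ and $g\in L^2(D)$.

Our main hypothesis says that \eqref{eq:field} is a multiresolution expansion
of smoothness $\nu>0$. The indices are divided into consecutive blocks
$I_0,I_1,\dots$, and we write $m(j)=m$ for $j\in I_m$. With
$\chi_j:=2^{\nu m(j)}(|\psi_j|+2^{-m(j)}|\nabla\psi_j|)$ we
require\footnote{We write $A\lesssim B$ if $A\le CB$ with $C$ independent of
the levels, the blocks, the number of points, the number of variables and the
tolerance. We write $A\eqsim B$ if also $B\lesssim A$.}
\begin{equation}\label{ass:A}
 |I_m|\lesssim2^{dm},\qquad
 \Big\|\sum_{j\in I_m}\chi_j\Big\|_{L^\infty(D)}\lesssim1,\qquad
 \max_{j\in I_m}\|\chi_j\|_{L^1(D)}\lesssim2^{-dm}.
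\end{equation}
Every Mat\'ern field with smoothness parameter $\nu$ has such an expansion
(Proposition~\ref{prop:matern}). For $\nu\le1$ its realisations are not
Lipschitz continuous.

The approximation of $\E[F]$ has three steps.
\begin{enumerate}
\item[(a)] On level $\ell\ge0$ we keep the $s_\ell$ terms of the blocks
$I_0,\dots,I_\ell$, and put $Z_\ell(\bsy):=Z_*+\sum_{j\le s_\ell}y_j\psi_j$.
\item[(b)] We compute the Galerkin solution $u_\ell$ for the coefficient
$\exp(Z_\ell)$ in a finite element (FE) space $V_\ell\subset V:=H^1_0(D)$, and
put $F_\ell:=\cG(u_\ell)$ and $F_{-1}:=0$. With $\|w\|_V:=\|\nabla w\|_{L^2}$ we
assume
\begin{equation}\label{ass:B}
 \dim V_\ell\lesssim2^{d\ell},\qquad
 \inf_{w_\ell\in V_\ell}\|w-w_\ell\|_V\lesssim2^{-\ell}\|\Delta w\|_{L^2}
 \quad\text{if }w\in V,\ \Delta w\in L^2(D).
\end{equation}
These are the spaces of \cite[Prop.~4(c)]{KSSSU}: piecewise linear elements of
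width $h_\ell\eqsim2^{-\ell}$, refined near corners and edges if $D$ is not
convex.
\item[(c)] We estimate each term of
$\E[F_L]=\sum_{\ell=0}^L\E[F_\ell-F_{\ell-1}]$ by a quadrature rule with
$N_\ell$ points.
\end{enumerate}

Independent sampling in (c) gives the multilevel Monte Carlo (MLMC) method
\cite{Giles}. It applies for all $\nu>0$ \cite{CST,TSGU}, but its cost is at
least of order $\varepsilon^{-2}$. Multilevel quasi-Monte Carlo (MLQMC) methods
\cite{GW} are meant to overcome this. For \eqref{eq:pde} they were analysed by
Kuo, Scheichl, Schwab, Sloan and Ullmann \cite{KSSSU}; see also \cite{HPS}.
Their main result \cite[Thm.~9]{KSSSU} uses the same truncation on all levels
and assumes
\begin{equation}\label{ass:KL}
 \sum_{j\ge1}\bar b_j^{\,q}<\infty\ \text{ for some }0<q<1,\qquad
 \bar b_j:=\max(\|\psi_j\|_{L^\infty},\|\nabla\psi_j\|_{L^\infty}).
\end{equation}
It bounds the variance on level $\ell$ by $h_\ell^4N_\ell^{-2+\delta}$ if
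$q<2/3$, and by $h_\ell^4N_\ell^{1-2/q}$ if $2/3<q<1$. For Mat\'ern fields they
verify \eqref{ass:KL} when $\nu>d+1$, and $q<2/3$ when $\nu>3d/2+1$. Their
experiments suggest that much less smoothness is needed.

Herrmann and Schwab \cite{HS} extended this analysis to locally supported
$\psi_j$, whose advantages had been found in \cite{BCDM}; see \cite{Kaz} for a
single-level counterpart. Theirs is the closest earlier work. Multilevel sparse
grid and least squares methods are treated in \cite{DNSZ,Dung}. In all these
multilevel results the parametric regularity of the FE error comes from a
summability condition on the gradients $\nabla\psi_j$. Such a condition fails
for $\nu\le1$, and for $\nu>1$ only the excess $\nu-1$ is available for the
quadrature. For \emph{bounded} parameters it is known that multiresolution
expansions allow approximation at the rate of a single realisation
\cite{BCDS}, and that adaptive stochastic Galerkin methods realise such rates
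\cite{BV,BEV}.

We show that smoothness need not be shared between the FE error and the
quadrature error. Let
\begin{equation}\label{eq:E}
 E_\ell:=4^{-\ell}\sum_{m=0}^\ell4^{(1-\nu)m}\eqsim
 \begin{cases}4^{-\nu\ell},&\nu<1,\\(\ell+1)4^{-\ell},&\nu=1,\\
 4^{-\ell},&\nu>1.\end{cases}
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that under \eqref{ass:A} and
\eqref{ass:B} the bias is $\mathcal O(E_L)$, and that the variance on level
$\ell$ is
\[
 \mathcal O\big(E_\ell^2\,N_\ell^{-1-2r}\big)
 \qquad\text{for every }0<r<\min(\nu/d,1/2).
\]
It follows that, for every $\nu>0$, the whole estimator has the cost exponent
of one sample on level $L$ (Corollary~\ref{cor:cost}). For example, for $d=2$
and $\nu=1$ the cost bound drops from about $\varepsilon^{-2}$ to
$\varepsilon^{-1-\delta}$. In addition, Theorem~\ref{thm:KL} gives the variance
$h_\ell^4N_\ell^{-2+\delta}$ in the whole range \eqref{ass:KL}.

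The proof rests on two observations. First, the FE error is a
\emph{quadratic} polynomial in $\nabla Z_\ell$ whose coefficients depend
holomorphically on $Z_\ell$ in a weak H\"older norm. So at most two variables
in any interaction lose decay through the gradient, and a Hilbert--Schmidt
estimate makes up for one of them. Second, in a component-by-component
construction the \emph{last} active variable of an interaction needs no decay
at all. This makes up for the other.

Several of our tools are borrowed. The gain of half an order by choosing a
good lattice at random goes back to Bakhvalov \cite{Bak} and was developed in
\cite{KKNU,DGS}; related results for medians are in \cite{Pan,ODY}. Avoiding a
given set of frequencies one component at a time is the method of \cite{CKN}.
The decay of Fourier coefficients after the normal transformation is as in
\cite{NK}. Weighted $\ell^2$ bounds for localised expansions come from
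\cite{BCDM}, holomorphy in strips from \cite{DNSZ}, and the Gaussian divergence
operator from Malliavin calculus \cite{Nua}. The Mat\'ern expansion is a
variant of the one in \cite{BCM}.

Section~\ref{sec:qmc} describes the lattice rules. Section~\ref{sec:ml}
defines the estimator, derives its cost from three abstract assumptions, and
compares it with other methods. Section~\ref{sec:theory} contains the
regularity theory and the proofs of the bias and variance bounds.

\section{Quasi-Monte Carlo Quadrature with Random Lattices}\label{sec:qmc}

Let $\phi$ and $\Phi$ be the standard normal density and distribution
function. For an integrand $\cF$ on $\R^s$, a prime $N$, a generating vector
$\bsz\in\{0,\dots,N-1\}^s$ and a shift $\bsDelta\in[0,1]^s$, we set
\begin{equation}\label{eq:rule}
 \cQ_{s,N}(\cF):=\frac1N\sum_{i=1}^N
 \cF\Big(\Phi^{-1}\Big(\operatorname{frac}\Big(\frac{i\bsz}N+\bsDelta\Big)\Big)\Big),
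\end{equation}
with $\Phi^{-1}$ and the fractional part acting on each component. This is the
rule of \cite{KSSSU}. Only the choice of $\bsz$ will be different.

For a finitely supported integer sequence $\bsk=(k_j)_{j\ge1}$ let
$\setu(\bsk)$ be its support. For a finite set $\setu$ put
\begin{equation}\label{eq:Lambda}
 \Lambda_\setu:=\frac1{|\setu|!}\prod_{j\in\setu}j\,(1+\log j).
\end{equation}
A \emph{pattern} is a pair $(\bsk,k_0)$ with $k_0\in\bbZ\setminus\{0\}$; the
sequence $\bsk$ may be zero. Its \emph{weight} is
$|k_0|\,\Lambda_{\setu(\bsk)}\prod_{j\in\setu(\bsk)}|k_j|$. Only finitely many
patterns have weight below a given bound, see \eqref{eq:count} below. We order
the patterns by increasing weight, breaking ties in any fixed way, and let
$\cP_N$ consist of the first $\lfloor N/2\rfloor$ of them.

\begin{algorithm}\label{alg}
For $j=1,\dots,s$, draw $z_j$ uniformly from the residues modulo $N$ which
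satisfy
\[
 \sum_{i<j}k_iz_i+k_0z_j\not\equiv0\pmod N\qquad
 \text{for all }(\bsk,k_0)\in\cP_N\text{ with }\setu(\bsk)\subseteq\{1,\dots,j-1\}.
\]
Then draw $\bsDelta$ uniformly from $[0,1]^s$, independently of $\bsz$.
\end{algorithm}

If $(\bsk,k_0)\in\cP_N$, then $\cP_N$ also contains all $(\bsk,k_0')$ with
$0<|k_0'|<|k_0|$. Hence $|k_0|<N$, each pattern excludes one residue, and at
least $N/2$ residues remain in every step.

Because of the shift, each node in \eqref{eq:rule} is a standard normal
vector. Thus $\cQ_{s,N}(\cF)$ is unbiased, even conditionally on $\bsz$. We
write $\cQ_{s,N,R}$ for the average of $R\ge1$ independent copies, and $\Var$
for the variance with respect to generating vectors and shifts.

\section{The Multilevel Scheme}\label{sec:ml}

With independent rules $\cQ_\ell:=\cQ_{s_\ell,N_\ell,R}$ and a fixed $R$, the
estimator is
\[
 \cQ^{\rm ML}_L(F):=\sum_{\ell=0}^L\cQ_\ell(F_\ell-F_{\ell-1}).
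\]
Its root mean square error $e(\cQ^{\rm ML}_L(F))$ satisfies
\begin{equation}\label{eq:mse}
 e(\cQ^{\rm ML}_L(F))^2=\sum_{\ell=0}^L\Var[\cQ_\ell(F_\ell-F_{\ell-1})]
 +(\E[F-F_L])^2 .
\end{equation}

\subsection{Error versus cost}

Let $\alpha:=2\min(\nu,1)$.

\begin{theorem}\label{thm:abstract}
Suppose that, for some $r>0$, some $\gamma\ge d$ and all $\ell\ge0$,
\begin{itemize}
\item[\bf M1.] $|\E[F-F_\ell]|\lesssim E_\ell$,
\item[\bf M2.] $\Var[\cQ_\ell(F_\ell-F_{\ell-1})]\lesssim
 R^{-1}N_\ell^{-1-2r}E_\ell^2$,
\item[\bf M3.] $\operatorname{cost}(\cQ_\ell(F_\ell-F_{\ell-1}))\lesssim
 RN_\ell\,2^{\gamma\ell}$.
\end{itemize}
Let $\beta>2\alpha/(1+2r)$ with $\beta\ne\gamma$, and let $N_\ell$ be a prime
between $2^{\beta(L-\ell)}$ and $2^{\beta(L-\ell)+1}$. Then
\[
 e(\cQ^{\rm ML}_L(F))\lesssim E_L\qquad\text{and}\qquad
 \operatorname{cost}(\cQ^{\rm ML}_L(F))\lesssim2^{\max(\beta,\gamma)L}.
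\]
\end{theorem}

\begin{proof}
The primes exist by Bertrand's postulate. By \eqref{eq:E},
$E_\ell\lesssim2^{\alpha(L-\ell)}E_L$ for $\ell\le L$. So the sum in
\eqref{eq:mse} is
$\lesssim E_L^2\sum_\ell2^{(2\alpha-\beta(1+2r))(L-\ell)}\lesssim E_L^2$.
The cost is $\lesssim\sum_\ell2^{\beta(L-\ell)+\gamma\ell}$.
\end{proof}

We call $\sum_\ell RN_\ell\dim V_\ell$ the \emph{work} of the estimator. Up to a
factor two it counts the unknowns in all linear systems that are solved. It
satisfies M3 with $\gamma=d$.

\begin{corollary}\label{cor:cost}
Assume \eqref{ass:A} and \eqref{ass:B}, and let $\delta>0$. For every
$\varepsilon\in(0,1/2)$ there are $L$ and $N_0,\dots,N_L$ such that
$e(\cQ^{\rm ML}_L(F))\lesssim\varepsilon$ and
\[
 \operatorname{work}(\cQ^{\rm ML}_L(F))\lesssim
 \begin{cases}
 \varepsilon^{-d/(2\nu)},&0<\nu<1,\ d=2,3,\\
 \varepsilon^{-1-\delta},&\nu\ge1,\ d=2,\\
 (\varepsilon^{-1}\log\varepsilon^{-1})^{3/2},&\nu=1,\ d=3,\\
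 \varepsilon^{-3/2},&\nu>1,\ d=3.
 \end{cases}
\]
For any cost measure that satisfies \textup{M3} with some $\gamma>d$, the
$N_\ell$ can be chosen so that the error is $\mathcal O(E_L)$ and the total
cost is $\mathcal O(2^{\gamma L})$, which is the bound for one sample on level
$L$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} below, M1 and M2 hold for all
$0<r<\min(\nu/d,1/2)$. Thus every
$\beta>\beta_*:=2\alpha/(1+\min(2\nu/d,1))$ with $\beta\neq\gamma$ is allowed in
Theorem~\ref{thm:abstract}. For $d=3$ we have $\beta_*\le12/5<d$. For $d=2$ and
$\nu<1$ we have $\beta_*=4\nu/(1+\nu)<d$. In these cases take $\beta<d$. For
$d=2$ and $\nu\ge1$ we have $\beta_*=d$, and we take $\beta$ slightly larger.
Finally, let $L$ be the first level with $E_L\le\varepsilon$ and use
\eqref{eq:E}.
\end{proof}

\subsection{Comparison with other estimators}

The table lists the exponent of $1/\varepsilon$ in the cost for Mat\'ern
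fields. It assumes an optimal solver and ignores arbitrarily small losses.
\begin{center}
\begin{tabular}{lll}
 method & range & exponent\\\hline
 MLMC \cite{TSGU} ($D$ convex) & $\nu>0$ & $\max(2,d/\alpha)$\\
 MLQMC \cite[Cor.~2, Thm.~9]{KSSSU} & $\nu>3d/2+1$ & $d/2+d/(2\nu)$\\
 Corollary~\ref{cor:cost} & $\nu>0$ & $d/\alpha$
\end{tabular}
\end{center}
We improve on MLMC whenever $\nu>d/4$. For $\nu\le d/4$, MLMC already has the
exponent of one solve. The range $d/4<\nu\le1$ is excluded by the gradient
conditions in \cite{KSSSU,HS,DNSZ,Dung}. For $\nu>1$ we obtain the exponent
$d/2$ without any excess smoothness. We claim no gain in the exponent for very
smooth fields: the term $d/(2\nu)$ is the price of a globally supported
expansion, and local supports were already used in \cite{HS}.

The threshold $q=2/3$ of \cite{GKNSSS,KSSSU} reappears in the recent analysis
of scrambled nets in \cite{POH}, where decay like $j^{-3/2}$ is needed for a
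variance close to $N^{-2}$. Theorem~\ref{thm:KL} lowers this to $j^{-1-\delta}$.
That theorem is a fairly direct combination of the derivative bounds in
\cite{KSSSU} with the randomisation principle of \cite{Bak,KKNU,Pan}.
Theorem~\ref{thm:main} needs a new regularity theory.

All our results are upper bounds for data $f,g\in L^2(D)$. We prove no lower
bounds, and with smoother data higher order methods can be cheaper.

\subsection{Practical aspects}

Algorithm~\ref{alg} uses no information on $\nu$, $d$ or the PDE. The residue
excluded by a pattern is computed once and stays excluded in all later steps.
Rejection sampling then needs at most two trials per component on average.
The patterns in $\cP_N$ have weight at most $N$. By \eqref{eq:count} there are
$\mathcal O(N^\lambda)$ patterns of such weight, for every $\lambda>1$. They can
be listed by a depth-first search, since appending a larger index to $\setu$
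does not decrease $\Lambda_\setu$. The expected cost of the construction is
therefore $\mathcal O(N^\lambda+s)$ for every $\lambda>1$. This does not affect
Corollary~\ref{cor:cost}.

As in \cite[Sect.~5]{KSSSU}, the analysis is for exact Galerkin solutions. As a
statement on arithmetic operations, M3 is an assumption on the implementation.
The usual model for a multigrid solver and locally supported $\psi_j$ allows
any $\gamma>d$. Inexact evaluation does not interfere with the variance
analysis: since all nodes are normally distributed, replacing $F_\ell$ by
$\widetilde F_\ell$ changes the estimator by at most
$2\sum_\ell(\E|F_\ell-\widetilde F_\ell|^2)^{1/2}$ in root mean square. This is
relevant for the functions in Proposition~\ref{prop:matern}, which decay faster
than any power but have no compact support. At a given point,
$\mathcal O(\varepsilon^{-\delta})$ of them per scale determine the field up to
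any fixed power of $\varepsilon$.

\section{Mathematical analysis of the scheme}\label{sec:theory}

We now verify M1 and M2. Section~\ref{sec:spatial} expresses the FE and
truncation errors through bilinear forms. Section~\ref{sec:param} bounds these
errors in a weighted Fourier norm, and Section~\ref{sec:conv} shows that this
norm controls the variance. Until the end of Section~\ref{sec:param} we assume
\eqref{ass:A} and \eqref{ass:B}. Given $0<r<\min(\nu/d,1/2)$, we fix numbers
\begin{equation}\label{eq:params}
 r<\kappa<\tfrac12,\qquad d\kappa<\theta<\nu,\qquad
 0<\sigma<\min(\nu-\theta,1),\qquad0<\eta<\tfrac12-\kappa .
\end{equation}
Constants may depend on these numbers and on the data.

\subsection{Parametric formulation, spatial regularity and FE error}
\label{sec:spatial}

From now on function spaces are complex, and dot products and bilinear forms
involve no conjugation. Let
\[
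 X:=C^{0,\sigma}(\overline D),\qquad
 \cS:=\{Z\in X:\|\operatorname{Im}Z\|_{L^\infty}<1\},\qquad
 K(Z):=\exp(5\|Z\|_X),
\]
where the norm of $X$ is the sup norm plus the H\"older seminorm. By
\eqref{ass:A} and the inequality
$\|h\|_X\lesssim\|h\|_{L^\infty}^{1-\sigma}\|h\|_{W^{1,\infty}}^\sigma$,
\begin{equation}\label{eq:block}
 \Big\|\sum_{j\in I_m}c_j\psi_j\Big\|_X\lesssim2^{-(\nu-\sigma)m}\max_{j\in I_m}|c_j| .
\end{equation}
Since $\nu-\sigma>\theta$, there is a constant $C_1>0$ such that, for all finite
complex sequences,
\begin{equation}\label{eq:C1}
 \Big\|\sum_jc_j\psi_j\Big\|_X\le C_1\sup_j\frac{|c_j|}{(m(j)+1)2^{\theta m(j)}} .
\end{equation}

For $Z\in\cS$ let $\cA_Z(w,w'):=\int_De^Z\nabla w\cdot\nabla w'\rd x$. This form
has norm at most $e^{\|Z\|_X}$ on $V$, and
$\operatorname{Re}\cA_Z(w,\bar w)\ge\cos(1)e^{-\|Z\|_X}\|w\|_V^2$. Let
$u=u(Z)$ and $v=v(Z)$ in $V$ solve
\[
 \cA_Z(u,w)=\int_Dfw\rd x,\qquad\cA_Z(v,w)=\int_Dgw\rd x\qquad\text{for all }w\in V,
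\]
and put $J(Z):=\cG(u(Z))$. Inversion of operators is holomorphic, so $u$, $v$
and $J$ are holomorphic on $\cS$.

Let $p:=2d/(d-1)$, so that $p=4$ for $d=2$ and $p=3$ for $d=3$. We use the
theorem of Jerison and Kenig \cite[Thm.~0.5]{JK}: on a bounded Lipschitz domain,
$\Delta:W^{1,t}_0(D)\to W^{-1,t}(D)$ is an isomorphism for $2\le t<t_1$, where
$t_1>4$ if $d=2$ and $t_1>3$ if $d=3$. In particular this holds for $t=p$.

\begin{proposition}\label{prop:pde}
The following statements hold uniformly for $Z\in\cS$.
\begin{enumerate}
\item[\textup{(a)}] $\|\nabla u\|_{L^p}+\|\nabla v\|_{L^p}\lesssim K(Z)$.
\item[\textup{(b)}] There is a bilinear form $\cB^\ell_Z$ on $L^2(D)$,
holomorphic in $Z$ and of norm $\lesssim4^{-\ell}K(Z)$, with the following
property. If $Z$ is Lipschitz and $u_\ell(Z)\in V_\ell$ is the Galerkin
solution, then
\begin{equation}\label{eq:FErep}
 \cG(u(Z)-u_\ell(Z))=\cB^\ell_Z\big(e^{-Z}f+\nabla Z\cdot\nabla u,\
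 e^{-Z}g+\nabla Z\cdot\nabla v\big).
\end{equation}
\item[\textup{(c)}] There is a bilinear form $\cC_Z$ on $L^2(D)^d$, holomorphic
in $Z$ and of norm $\lesssim K(Z)$, such that for all $h\in X$
\[
 J'(Z)[h]=-\int_Dhe^Z\nabla u\cdot\nabla v\rd x,\qquad
 J''(Z)[h,h]=\cC_Z(h\nabla u,h\nabla v).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By the Jerison--Kenig theorem and a Neumann series, there is $c>0$ such
that $-\nabla\cdot(b\nabla\,\cdot\,)$ is an isomorphism $W_0^{1,t}\to W^{-1,t}$,
with uniformly bounded inverse, whenever $t\in\{2,p\}$ and
$\|b-1\|_{L^\infty}\le c$. We extend $Z$ to a H\"older function on $\R^d$ and
mollify at a small multiple of the scale $(1+\|Z\|_X)^{-1/\sigma}$. This gives a
smooth $\widetilde Z$ such that, with $b:=e^{Z-\widetilde Z}$,
\[
 \|Z-\widetilde Z\|_{L^\infty}\le1,\qquad\|b-1\|_{L^\infty}\le c,\qquad
 \|\nabla\widetilde Z\|_{L^\infty}\lesssim(1+\|Z\|_X)^{1/\sigma}.
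\]
The function $w:=e^{\widetilde Z}u\in V$ satisfies
\[
 -\nabla\cdot(b\nabla w)=f-\nabla\cdot(bw\nabla\widetilde Z).
\]
The Sobolev embeddings give $L^2\subset W^{-1,p}$ and $V\subset L^p$, and so
$\|w\|_{L^p}\lesssim e^{2\|Z\|_X}$. The right-hand side therefore lies in
$W^{-1,p}$. By uniqueness in $V$, the solution in $W^{1,p}_0$ is $w$, whence
$\|\nabla w\|_{L^p}\lesssim e^{2\|Z\|_X}(1+\|Z\|_X)^{1/\sigma}$. Now use
$\nabla u=e^{-\widetilde Z}(\nabla w-w\nabla\widetilde Z)$. The same argument
applies to $v$.

(b) The Galerkin projection $P_Z:V\to V_\ell$ for $\cA_Z$ is holomorphic in $Z$
and has norm $\lesssim e^{2\|Z\|_X}$. By \eqref{ass:B}, the operator
$T_Z:=(I-P_Z)(-\Delta)^{-1}:L^2(D)\to V$ has norm
$\lesssim2^{-\ell}e^{2\|Z\|_X}$. Put
$\cB^\ell_Z(\xi,\xi'):=\cA_Z(T_Z\xi,T_Z\xi')$. Galerkin orthogonality gives
$\cG(u-u_\ell)=\cA_Z(u-P_Zu,v-P_Zv)$. For Lipschitz $Z$ the two arguments in
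\eqref{eq:FErep} are $-\Delta u$ and $-\Delta v$, which proves the formula.

(c) For $\xi\in L^2(D)^d$ let $\Pi_Z\xi:=\nabla w$, where $w\in V$ solves
$\cA_Z(w,w')=\int_De^Z\xi\cdot\nabla w'\rd x$ for all $w'\in V$. The operator
$\Pi_Z$ is holomorphic in $Z$ and has norm $\lesssim e^{2\|Z\|_X}$.
Differentiating the equation for $u$ gives
$\nabla(u'(Z)[h])=-\Pi_Z(h\nabla u)$, and likewise for $v$. The first formula
follows from $J'(Z)[h]=\cA_Z(u'(Z)[h],v)$. Differentiating it gives the second,
with
\[
 \cC_Z(\xi,\xi'):=\int_De^Z\big(\Pi_Z\xi\cdot\xi'+\xi\cdot\Pi_Z\xi'-\xi\cdot\xi'\big)\rd x.
 \qedhere
\]
\end{proof}

We shall insert localised functions into these forms. We write $|\cdot|_t$ for
the $\ell^t$ norm of a vector. For a matrix $B$ we write $|B|_{\rm HS}$ for its
Hilbert--Schmidt norm, and
$|B|_{t,t'}:=\sup\{|\sum_{i,j}c_ic_j'B_{ij}|:|c|_t\le1,\ |c'|_{t'}\le1\}$.
For $b\in\C^{I_m}$ and $B\in\C^{I_m\times I_n}$ define
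\begin{align*}
 \|b\|_{(m)}&:=|b|_1+2^{m/2}|b|_2,\\
 \|B\|_{(m,n)}&:=|B|_{\infty,\infty}+2^{m/2}|B|_{2,\infty}+2^{n/2}|B|_{\infty,2}
 +2^{(m+n)/2}|B|_{\rm HS}.
\end{align*}

\begin{lemma}\label{lem:array}
Let $\cB$ be a bilinear form of norm at most one on $L^2(D)$ or $L^2(D)^d$. Let
$U,U'\ge0$ have $L^p$ norm at most one, and let $\|\xi'\|_{L^2}\le1$. Suppose
that $|\xi_i|\le\chi_iU$ for $i\in I_m$ and $|\xi_j'|\le\chi_jU'$ for $j\in I_n$.
Then
\[
 \|(\cB(\xi_i,\xi'))_i\|_{(m)}\lesssim1,\qquad
 \|(\cB(\xi_i,\xi_j'))_{i,j}\|_{(m,n)}\lesssim1,\qquad
 \Big|\Big(\int_D\chi_iUU'\rd x\Big)_{i\in I_m}\Big|_2\lesssim2^{-m}.
\]
\end{lemma}

\begin{proof}
Let $A_i:=(\int_D\chi_iU^2\rd x)^{1/2}$ for $i\in I_m$, and define $A_j'$ in the
same way from $U'$ for $j\in I_n$. By \eqref{ass:A}, $|A|_2\lesssim1$. Since
$1-2/p=1/d$, H\"older's inequality gives
\[
 A_i^2\le\Big(\int_D\chi_iU^p\rd x\Big)^{2/p}\|\chi_i\|_{L^1}^{1/d}
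 \lesssim2^{-m}\Big(\int_D\chi_iU^p\rd x\Big)^{2/p}.
\]
As $p\le4$, it follows that
\begin{equation}\label{eq:A4}
 |A|_\infty\le|A|_4\le|A|_p\lesssim2^{-m/2}.
\end{equation}
Moreover $(\sum_i|c_i|\chi_i)^2\lesssim\sum_i|c_i|^2\chi_i$ pointwise, by the
Cauchy--Schwarz inequality. Hence
\begin{equation}\label{eq:bessel}
 \Big\|\sum_ic_i\xi_i\Big\|_{L^2}\lesssim\Big(\sum_i|c_i|^2A_i^2\Big)^{1/2}
 \lesssim\min(|c|_\infty,2^{-m/2}|c|_2).
\end{equation}
The same bounds hold for the primed quantities. They imply the first claim by
duality, and the second apart from its Hilbert--Schmidt part.

For that part write $\cB(\xi_i,\xi_j')=A_iM_{ij}A_j'$, with $M_{ij}:=0$ if
$A_iA_j'=0$. By \eqref{eq:bessel}, $|M|_{2,2}\lesssim1$. So all rows and columns
of $M$ have bounded $\ell^2$ norm, and
\[
 \sum_{i,j}A_i^2|M_{ij}|^2A_j'^2
 \le\Big(\sum_{i,j}A_i^4|M_{ij}|^2\Big)^{1/2}\Big(\sum_{i,j}A_j'^4|M_{ij}|^2\Big)^{1/2}
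 \lesssim|A|_4^2|A'|_4^2\lesssim2^{-(m+n)}.
\]
For the third claim take $n=m$. The entries are at most $A_iA_i'$, and
\eqref{eq:A4} applies.
\end{proof}

\subsection{Parametric regularity of the level differences}\label{sec:param}

For $\bsk\in\bbZ^s$ we use the Fourier coefficients of the transformed
integrand,
\[
 \widehat\cF(\bsk):=\int_{\R^s}\cF(\bsy)\prod_{j=1}^se^{-2\pi\ri k_j\Phi(y_j)}\phi(y_j)\rd\bsy .
\]
Let $s=1$ and $k\ne0$, and let $\cF$ and $\cF'$ grow at most exponentially.
Integration by parts gives
\begin{equation}\label{eq:ibp}
 \widehat\cF(k)=\int_\R\cF'(y)\,\frac{e^{-2\pi\ri k\Phi(y)}-1}{2\pi\ri k}\rd y,
 \qquad
 \Big|\frac{e^{-2\pi\ri k\Phi(y)}-1}{2\pi k}\Big|\le|k|^{\eta-1}\Phi(-|y|)^\eta .
\end{equation}
The inequality holds because its left side is at most
$\min(|k|^{-1},\Phi(-|y|))$. For $k\neq0$ put $\vartheta(k):=|k|^\kappa$ if
$N\nmid k$, and $\vartheta(k):=N^{1/2}|k|^\kappa$ if $N\mid k$. Since
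$\kappa+\eta<1/2$,
\begin{equation}\label{eq:theta}
 \sum_{k\ne0}\vartheta(k)^2|k|^{2\eta-2}
 \le(1+N^{2\kappa+2\eta-1})\sum_{k\ne0}|k|^{2\kappa+2\eta-2}\lesssim1 .
\end{equation}

We continue the integrands analytically to the product of strips
\[
 \Sigma:=\{\bszeta\in\C^s:|\operatorname{Im}\zeta_j|\le\rho_j\text{ for all }j\},\qquad
 \rho_j:=\rho_*2^{\theta m(j)},\qquad\rho_*:=\frac1{60\,C_1}.
\]
A function $\cF$ on $\Sigma$ is called \emph{admissible} if it is continuous, is
holomorphic in each variable in the open strip, and satisfies
$|\cF(\bszeta)|\le C_\cF\exp(\sum_j|\zeta_j|/(2\rho_j))$ for some $C_\cF<\infty$.

The map $T(t):=\frac4\pi\operatorname{artanh}t$ sends the unit disc conformally
onto the strip $|\operatorname{Im}\zeta|<1$, and
\begin{equation}\label{eq:T}
 e^{|T(t)|}\le e\,\big(4/|1-t^2|\big)^{2/\pi}\qquad(|t|\le1,\ t\ne\pm1).
\end{equation}
Let $Y_j$ be standard normal and let $t_j$ be uniform on the unit circle, all
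independent. Put $W_j:=\rho_jT(t_j)$. Since $2/\pi<1$, the expectation
$\E\exp(|W_j|/\rho_j)$ is a finite absolute constant.

\begin{lemma}\label{lem:hardy}
There is $c_0>0$, independent of $s$ and $N$, such that the weights
$\omega(\bsk):=\prod_{j\in\setu(\bsk)}c_0\rho_j\vartheta(k_j)$ satisfy
\[
 \sum_{\bsk\in\bbZ^s}4^{|\setu(\bsk)|}\omega(\bsk)^2|\widehat\cF(\bsk)|^2
 \le\E|\cF(\YW)|^2\qquad\text{for all admissible }\cF .
\]
\end{lemma}

\begin{proof}
We first treat one variable, with any $\rho\ge\rho_*$. Fix $y\in\R$. By
\eqref{eq:T}, the function $G(t):=\cF(y+\rho T(t))=\sum_{n\ge0}a_nt^n$ is
bounded by a multiple of $|1-t^2|^{-1/\pi}$. So it lies in the Hardy space $H^2$
of the disc, and
\begin{equation}\label{eq:parseval}
 \E|\cF(y+W)|^2=|\cF(y)|^2+H(y)^2,\qquad H(y)^2:=\sum_{n\ge1}|a_n|^2 .
\end{equation}
For $x\in\R$ put $t:=\tanh(\pi(x-y)/(4\rho))$. Then
$\cF'(x)=\frac\pi{4\rho}(1-t^2)G'(t)$. The Cauchy--Schwarz inequality and
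$\sum_nn^2t^{2n-2}\le2(1-t^2)^{-3}$ yield
\[
 |\cF'(x)|\le\frac{\pi\sqrt2}{4\rho}H(y)\cosh\frac{\pi(x-y)}{4\rho}
 \le\frac2\rho H(y)\,e^{(|x|+|y|)/\rho_*}.
\]
Averaging over $y=Y$ gives
$|\cF'(x)|\lesssim\rho^{-1}e^{|x|/\rho_*}(\E H(Y)^2)^{1/2}$. By \eqref{eq:ibp}
and \eqref{eq:theta},
\[
 \sum_{k\ne0}\rho^2\vartheta(k)^2|\widehat\cF(k)|^2\le C\,\E H(Y)^2,
\]
where $C$ depends only on $\rho_*$, $\kappa$ and $\eta$. Also
$|\widehat\cF(0)|^2\le\E|\cF(Y)|^2$. We choose $c_0$ with $4c_0^2C\le1$ and
conclude by \eqref{eq:parseval}.

For $s>1$, take the Fourier coefficient of index $(k_2,\dots,k_s)$ in the last
$s-1$ variables. It is an admissible function of $\zeta_1$, to which the
univariate inequality applies. Multiply by the weights of $(k_2,\dots,k_s)$ and
sum. Then exchange sum and expectation, and apply the inequality in $s-1$
variables to $\cF(Y_1+W_1,\,\cdot\,)$.
\end{proof}

The constant one in this lemma is what makes it independent of the dimension,
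with no summability condition on $1/\rho_j$. We now remove the factor $\rho_j$
of the last active variable from the weight. Put
$\rho(\bsk):=\max_{j\in\setu(\bsk)}\rho_j$ and $\rho(\bszero):=1$, and define
\begin{equation}\label{eq:norm}
 \|\cF\|_*^2:=\sum_{\bsk\in\bbZ^s}\frac{\omega(\bsk)^2}{\rho(\bsk)^2}|\widehat\cF(\bsk)|^2 .
\end{equation}
This norm does not change if $\cF$ is regarded as a function of more
variables. It depends on $N$, but all bounds below are uniform in $N$. We say
that $G$ is \emph{centred in $y_i$} if $\int_\R G(\bsy)\phi(y_i)\rd y_i$ vanishes
for all real values of the other variables.

\begin{corollary}\label{cor:centred}
Let $\cF$, $G_i$ and $G_{ij}$ be admissible, where $i\in I_m$ and $j\in I_n$.
Suppose that $G_i$ is centred in $y_i$, and that $G_{ij}$ is centred both in
$y_i$ and in $y_j$. Then
\begin{align}
 \|\cF\|_*^2&\lesssim\E|\cF(\YW)|^2,\label{eq:c0}\\
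 \Big\|\sum_iG_i\Big\|_*^2&\lesssim2^{-2\theta m}\,\E\sum_i|G_i(\YW)|^2,\label{eq:c1}\\
 \Big\|\sum_{i,j}G_{ij}\Big\|_*^2&\lesssim2^{-\theta(m+n)}\,\E\sum_{i,j}|G_{ij}(\YW)|^2.\label{eq:c2}
\end{align}
\end{corollary}

\begin{proof}
The first bound follows from Lemma~\ref{lem:hardy} and
$\rho(\bsk)\ge\min(\rho_*,1)$. For the third, note that
$\widehat G_{ij}(\bsk)=0$ unless $i,j\in\setu(\bsk)$. For each $\bsk$, at most
$|\setu(\bsk)|^2\le4^{|\setu(\bsk)|}$ pairs therefore contribute, and so
\[
 \Big|\sum_{i,j}\widehat G_{ij}(\bsk)\Big|^2\le4^{|\setu(\bsk)|}\sum_{i,j}|\widehat G_{ij}(\bsk)|^2 .
\]
If any pair contributes, then $\rho(\bsk)^2\ge\rho_*^22^{\theta(m+n)}$. Now apply
Lemma~\ref{lem:hardy} to each $G_{ij}$. The second bound follows in the same
way, with $\rho(\bsk)\ge\rho_*2^{\theta m}$.
\end{proof}

Next we treat polynomials of degree at most two with holomorphic
coefficients. Let
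\[
 \mu_m:=(m+1)2^{(\theta-1)m/2}+2^{-\theta m}.
\]

\begin{lemma}\label{lem:poly}
Let $m,n\le\ell$, and let $Z(\bsy):=Z_*+\sum_{j\le s_\ell}\tau_jy_j\psi_j$ with
$\tau_j\in[0,1]$. Let $b^0:\cS\to\C$, $b:\cS\to\C^{I_m}$ and
$B:\cS\to\C^{I_m\times I_n}$ be holomorphic, and suppose that $|b^0|$,
$\|b\|_{(m)}$ and $\|B\|_{(m,n)}$ are at most $K^3$ on $\cS$. Then, uniformly in
the $\tau_j$,
\begin{gather*}
 \|b^0(Z(\bsy))\|_*\lesssim1,\qquad
 \Big\|\sum_{i\in I_m}y_ib_i(Z(\bsy))\Big\|_*\lesssim\mu_m,\\
 \Big\|\sum_{i\in I_m}\sum_{j\in I_n}y_iy_jB_{ij}(Z(\bsy))\Big\|_*
 \lesssim\mathbf 1_{m=n}+\mu_m\mu_n .
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Step 1: admissibility.} Let $\bszeta\in\Sigma$. By \eqref{eq:C1} and the
choice of $\rho_*$,
\[
 \|\operatorname{Im}Z(\bszeta)\|_{L^\infty}\le\frac1{60},\qquad
 K(Z(\bszeta))^3\lesssim\exp\Big(\sum_j\frac{|\zeta_j|}{4\rho_j}\Big).
\]
The ball of radius $1/2$ about $Z(\bszeta)$ in $X$ lies in $\cS$, and
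$K\lesssim K(Z(\bszeta))$ on it. By Cauchy's estimate, the first and second
Fr\'echet derivatives of $b$ and $B$ at $Z(\bszeta)$ have norm
$\lesssim K(Z(\bszeta))^3$. Hence the coefficient functions and their partial
derivatives used below are admissible, also after multiplication by
polynomials. From now on we omit the argument $Z(\bszeta)$.

\emph{Step 2: moments.} Put
\[
 \Upsilon:=\sup_{j\ge1}\frac{|Y_j|}{m(j)+1},\qquad
 \Xi:=\sup_{j\ge1}\frac{|W_j|}{(m(j)+1)\rho_j},\qquad\Theta:=1+\Upsilon+\rho_*\Xi .
\]
For $x\ge d$, a union bound gives
$\Prob(\Xi>x)\lesssim\sum_m2^{dm}e^{-(m+1)x}\lesssim e^{-x}$. In the same way
$\Prob(\Upsilon>x)\lesssim e^{-x^2/2}$. At $\bszeta=\YW$ we have
$|\zeta_j|\le(m(j)+1)2^{\theta m(j)}\Theta$, and \eqref{eq:C1} gives
$K^6\lesssim\exp(30C_1\Upsilon+\Xi/2)$. Since $\Upsilon$ and $\Xi$ are
independent,
\begin{equation}\label{eq:moment}
 \E[\Theta^4K(Z(\YW))^6]\lesssim1 .
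\end{equation}
With \eqref{eq:c0} this proves the claim for $b^0$.

\emph{Step 3: diagonal derivatives.} Let $\partial_i:=\partial/\partial\zeta_i$,
and define the arrays
\[
 b^1:=(\partial_ib_i)_i,\qquad B^1:=(\partial_iB_{ij})_{i,j},\qquad
 B^2:=(\partial_jB_{ij})_{i,j},\qquad B^{12}:=(\partial_i\partial_jB_{ij})_{i,j}.
\]
Take independent random signs $(\epsilon_i)_{i\in I_m}$ and
$(\epsilon_j')_{j\in I_n}$. Put $h:=\sum_i\epsilon_i\tau_i\psi_i$ and
$h':=\sum_j\epsilon_j'\tau_j\psi_j$. Then $\|h\|_X\lesssim2^{-\theta m}$ and
$\|h'\|_X\lesssim2^{-\theta n}$. With $\mathrm D$ denoting the Fr\'echet
derivative and $\E_\epsilon$ the average over the signs,
\[
 B^1_{ij}=\E_\epsilon\big[\epsilon_i\,\mathrm DB_{ij}[h]\big],\qquad
 B^{12}_{ij}=\E_\epsilon\big[\epsilon_i\epsilon_j'\,\mathrm D^2B_{ij}[h,h']\big],
\]
and similarly for $B^2$ and $b^1$. The norms $\|\cdot\|_{(m)}$ and
$\|\cdot\|_{(m,n)}$ are invariant under sign changes of rows and columns.
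Step~1 therefore gives
\begin{equation}\label{eq:diag}
\begin{gathered}
 \|b^1\|_{(m)}+\|B^1\|_{(m,n)}\lesssim2^{-\theta m}K^3,\qquad
 \|B^2\|_{(m,n)}\lesssim2^{-\theta n}K^3,\\
 \|B^{12}\|_{(m,n)}\lesssim2^{-\theta(m+n)}K^3 .
\end{gathered}
\end{equation}

\emph{Step 4: the linear term.} Let $\partial_i^*:=\zeta_i-\partial_i$. These
operators commute with each other, and $\partial_i^*G$ is centred in $y_i$ by
Gaussian integration by parts. We split
\[
 \sum_i\zeta_ib_i=\sum_i\partial_i^*b_i+\sum_ib_i^1 .
\]
At $\bszeta=\YW$, the bounds \eqref{eq:diag} give
$|(\partial_i^*b_i)_i|_2\lesssim(m+1)2^{\theta m-m/2}\Theta K^3$ and
$|b^1|_1\lesssim2^{-\theta m}K^3$. By \eqref{eq:c1}, \eqref{eq:c0} and
\eqref{eq:moment}, the norm of the linear term is
$\lesssim(m+1)2^{-m/2}+2^{-\theta m}\le\mu_m$.

\emph{Step 5: the quadratic term.} From $\zeta_i=\partial_i^*+\partial_i$ and
$\partial_i\partial_j^*=\partial_j^*\partial_i+\mathbf 1_{i=j}$ we obtain
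\begin{equation}\label{eq:five}
\begin{split}
 \sum_{i,j}\zeta_i\zeta_jB_{ij}
 ={}&\sum_{i,j}\partial_i^*\partial_j^*B_{ij}
 +\sum_j\partial_j^*\Big(\sum_iB^1_{ij}\Big)
 +\sum_i\partial_i^*\Big(\sum_jB^2_{ij}\Big)\\
 &+\sum_{i,j}B^{12}_{ij}+\mathbf 1_{m=n}\sum_iB_{ii}.
\end{split}
\end{equation}
We estimate the five terms at $\bszeta=\YW$, using \eqref{eq:diag}, and then
apply \eqref{eq:moment}. For the first term,
\[
 \partial_i^*\partial_j^*B_{ij}
 =(\zeta_i\zeta_j-\mathbf 1_{i=j})B_{ij}-\zeta_iB^2_{ij}-\zeta_jB^1_{ij}+B^{12}_{ij}.
\]
This array has Hilbert--Schmidt norm
$\lesssim(m+1)(n+1)2^{(\theta-1/2)(m+n)}\Theta^2K^3$. By \eqref{eq:c2}, the first
term has norm
\[
 \lesssim(m+1)(n+1)2^{(\theta-1)(m+n)/2}\le\mu_m\mu_n .
\]
The summands of the second term are $\zeta_j\sum_iB^1_{ij}-\sum_iB^{12}_{ij}$.
Their $\ell^2$ norm over $j$ is at most
\[
 (n+1)2^{\theta n}\Theta|B^1|_{\infty,2}+|B^{12}|_{\infty,2}
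 \lesssim2^{-\theta m}(n+1)2^{\theta n-n/2}\Theta K^3 .
\]
By \eqref{eq:c1}, this term has norm
$\lesssim2^{-\theta m}(n+1)2^{-n/2}\le\mu_m\mu_n$. The third term is symmetric
to the second. The fourth is bounded by
$|B^{12}|_{\infty,\infty}\lesssim2^{-\theta(m+n)}K^3$. Finally, if $m=n$, then
$\sum_iB_{ii}=\E_\epsilon\sum_{i,j}\epsilon_i\epsilon_jB_{ij}$ is bounded by
$|B|_{\infty,\infty}\le K^3$. We apply \eqref{eq:c0} to these last two terms.
\end{proof}

We can now prove the mixed regularity estimate.

\begin{theorem}\label{thm:mixed}
Under \eqref{ass:A} and \eqref{ass:B},
\[
 \|J(Z_\ell)-F_\ell\|_*\lesssim E_\ell\quad(\ell\ge0),\qquad
 \|J(Z_\ell)-J(Z_{\ell-1})\|_*\lesssim E_\ell\quad(\ell\ge1).
\]
Consequently $\|F_\ell-F_{\ell-1}\|_*\lesssim E_\ell$ for all $\ell\ge0$.
\end{theorem}

\begin{proof}
We first note that
\begin{equation}\label{eq:mu}
 4^{-\ell}\Big(1+\sum_{m=0}^\ell2^{(1-\nu)m}\mu_m\Big)^2\lesssim E_\ell .
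\end{equation}
Indeed, if $\nu\le1$, then $\theta<1$. So $(\mu_m)$ is square summable, and the
Cauchy--Schwarz inequality applies. If $\nu>1$, then $\theta<\nu$ gives
$2^{(1-\nu)m}\mu_m\le2(m+1)2^{(1-\nu)m/2}$, and the sum is bounded.

\emph{The FE error.} For $Z\in\cS$ put
\[
 \xi_0:=e^{-Z}f+\nabla Z_*\cdot\nabla u(Z),\qquad
 \xi_i:=\nabla\psi_i\cdot\nabla u(Z)\quad(i\ge1),
\]
and define $\xi_0'$, $\xi_j'$ in the same way from $g$ and $v$. These are
holomorphic maps $\cS\to L^2(D)$. By \eqref{eq:FErep},
\[
 J(Z_\ell)-F_\ell=\cB_Z^\ell\Big(\xi_0+\sum_{i=1}^{s_\ell}y_i\xi_i,\
 \xi_0'+\sum_{j=1}^{s_\ell}y_j\xi_j'\Big)\Big|_{Z=Z_\ell(\bsy)} .
\]
We have $\|\xi_0\|_{L^2}\lesssim K$ and $|\xi_i|\le2^{(1-\nu)m}\chi_i|\nabla u|$
for $i\in I_m$, and likewise for the primed functions.
Proposition~\ref{prop:pde}(a),(b) and Lemma~\ref{lem:array} show that, on all
of $\cS$,
\begin{gather*}
 |\cB^\ell_Z(\xi_0,\xi_0')|\lesssim4^{-\ell}K^3,\qquad
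 \|(\cB^\ell_Z(\xi_i,\xi_0'))_i\|_{(m)}+\|(\cB^\ell_Z(\xi_0,\xi_i'))_i\|_{(m)}
 \lesssim4^{-\ell}2^{(1-\nu)m}K^3,\\
 \|(\cB^\ell_Z(\xi_i,\xi_j'))_{i,j}\|_{(m,n)}\lesssim4^{-\ell}2^{(1-\nu)(m+n)}K^3 .
\end{gather*}
We expand the bilinear form block by block and apply Lemma~\ref{lem:poly} with
all $\tau_j=1$. By \eqref{eq:E} and \eqref{eq:mu},
\[
 \|J(Z_\ell)-F_\ell\|_*\lesssim4^{-\ell}\sum_{m=0}^\ell4^{(1-\nu)m}
 +4^{-\ell}\Big(1+\sum_{m=0}^\ell2^{(1-\nu)m}\mu_m\Big)^2\lesssim E_\ell .
\]

\emph{The truncation error.} Let $h:=\sum_{j\in I_\ell}y_j\psi_j$. Taylor's
formula gives
\[
 J(Z_\ell)-J(Z_{\ell-1})=J'(Z_{\ell-1})[h]
 +\int_0^1(1-\tau)J''(Z_{\ell-1}+\tau h)[h,h]\rd\tau .
\]
The first term equals $\sum_{j\in I_\ell}y_jb_j(Z_{\ell-1})$, where
$b_j(Z):=J'(Z)[\psi_j]$. Each summand is centred in $y_j$, because $Z_{\ell-1}$
does not depend on $y_j$. Proposition~\ref{prop:pde}(a),(c) and the third claim
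of Lemma~\ref{lem:array} give $|b(Z)|_2\lesssim2^{-(\nu+1)\ell}K^3$. Steps 1 and
2 of the last proof apply with $\tau_j=0$ on $I_\ell$ and $\tau_j=1$ otherwise.
So \eqref{eq:c1} and \eqref{eq:moment} yield
\[
 \|J'(Z_{\ell-1})[h]\|_*\lesssim(\ell+1)2^{-(\nu+1)\ell}\lesssim E_\ell .
\]
In the remainder we have $J''(Z)[h,h]=\sum_{i,j\in I_\ell}y_iy_jB_{ij}(Z)$ with
$B_{ij}(Z):=\cC_Z(\psi_i\nabla u,\psi_j\nabla v)$. Lemma~\ref{lem:array} gives
$\|B\|_{(\ell,\ell)}\lesssim4^{-\nu\ell}K^3$. We apply Lemma~\ref{lem:poly} with
$\tau_j=\tau$ on $I_\ell$ and $\tau_j=1$ otherwise, and then Minkowski's
inequality. The remainder thus has norm $\lesssim4^{-\nu\ell}(1+\mu_\ell^2)$,
which is $\lesssim E_\ell$ by \eqref{eq:E} and \eqref{eq:mu}.

The last claim follows from the triangle inequality and
$E_{\ell-1}\le4E_\ell$. For $\ell=0$ we also use $\|J(Z_0)\|_*\lesssim1$, which
is contained in Lemma~\ref{lem:poly}.
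\end{proof}

\subsection{QMC convergence}\label{sec:conv}

We need one elementary estimate. For every $\lambda>1$ there is $C_\lambda$ with
\begin{equation}\label{eq:sym}
 \sum_{|\setu|=n}\ \prod_{j\in\setu}j^{-\lambda}\le C_\lambda^n\,(n!)^{-\lambda}
 \qquad(n\ge0).
\end{equation}
To see this, note that for $x>0$ the left side is at most
\[
 x^{-n}\prod_{j\ge1}(1+xj^{-\lambda})
 \le x^{-n}\exp\Big(\int_0^\infty\log(1+xt^{-\lambda})\rd t\Big)
 =x^{-n}\exp(c_\lambda x^{1/\lambda}),
\]
and take $x=n^\lambda$ if $n\ge1$. For $\bsk\ne\bszero$ let $\setu^-(\bsk)$ be
$\setu(\bsk)$ without its largest element.

\begin{lemma}\label{lem:lattice}
Let $0<r<\kappa$. For every $s$, every prime $N$ and every $\cF$ that is square
integrable for the Gaussian measure, the rule of Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:lattice}
 \Var[\cQ_{s,N,R}(\cF)]\le\frac{C_{r,\kappa}}{R\,N^{1+2r}}
 \sum_{\bsk\ne\bszero}\Lambda_{\setu^-(\bsk)}^{2\kappa}\,|\widehat\cF(\bsk)|^2
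 \prod_{j\in\setu(\bsk)}\vartheta(k_j)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda>1$. If $|\setu|=n$, then
$\prod_{j\in\setu}(1+\log j)\ge\prod_{j=1}^n(1+\log j)$. Hence \eqref{eq:sym}
gives
\begin{equation}\label{eq:count}
 \sum_{\text{patterns}}(\text{weight})^{-\lambda}
 =\sum_{\setu}\Lambda_\setu^{-\lambda}\Big(\sum_{k\ne0}|k|^{-\lambda}\Big)^{|\setu|+1}
 \le\sum_{n\ge0}C^{n+1}\prod_{j=1}^n(1+\log j)^{-\lambda}<\infty .
\end{equation}
So there are $\mathcal O(x^\lambda)$ patterns of weight at most $x$. We take
$\lambda=\kappa/r$ and conclude that every pattern outside $\cP_N$ has weight
$\gtrsim N^{r/\kappa}$.

It suffices to treat $R=1$. As a function of the shift, $\cQ_{s,N}(\cF)$ has the
Fourier coefficient $\widehat\cF(\bsk)$ if $\bsk\cdot\bsz\equiv0\pmod N$, and
zero otherwise. By Parseval's identity,
\[
 \Var[\cQ_{s,N}(\cF)]=\sum_{\bsk\ne\bszero}\Prob(\bsk\cdot\bsz\equiv0)\,|\widehat\cF(\bsk)|^2 .
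\]
Fix $\bsk\ne\bszero$. Let $j$ be its last active index, and let $\bsk^-$ be
$\bsk$ with $k_j$ replaced by zero. If $(\bsk^-,k_j)\in\cP_N$, the probability is
zero by construction. Otherwise the weight of this pattern is
$\gtrsim N^{r/\kappa}$, that is,
\[
 1\lesssim N^{-2r}\Lambda_{\setu^-(\bsk)}^{2\kappa}\prod_{i\in\setu(\bsk)}|k_i|^{2\kappa}.
\]
If $\bsk\notin N\bbZ^s$, let $i$ be the last index with $N\nmid k_i$. Given
$z_1,\dots,z_{i-1}$, the congruence holds for only one value of $z_i$. So the
probability is at most $2/N$. If $\bsk\in N\bbZ^s$, the probability is one, but
then $\prod|k_i|^{2\kappa}\le N^{-1}\prod\vartheta(k_i)^2$. In both cases we
obtain the corresponding term of \eqref{eq:lattice}.
\end{proof}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and $f,g\in L^2(D)$. Assume \eqref{ass:B}, and \eqref{ass:A}
for some $\nu>0$. Let the rules $\cQ_\ell$ be drawn by Algorithm~\ref{alg}. Then
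for every $0<r<\min(\nu/d,1/2)$, all $\ell\ge0$ and all primes $N_\ell$,
\[
 |\E[F-F_\ell]|\lesssim E_\ell\qquad\text{and}\qquad
 \Var[\cQ_\ell(F_\ell-F_{\ell-1})]\lesssim R^{-1}N_\ell^{-1-2r}E_\ell^2,
\]
with $E_\ell$ as in \eqref{eq:E}. The constants do not depend on $\ell$,
$s_\ell$, $N_\ell$ or $R$.
\end{theorem}

\begin{proof}
Choose parameters as in \eqref{eq:params}. Since $j\lesssim2^{dm(j)}$ and
$d\kappa<\theta$, we have $(j(1+\log j))^\kappa\le c_0\rho_j$ for all but
finitely many $j$. Hence $\Lambda_\setu^\kappa\lesssim\prod_{j\in\setu}c_0\rho_j$,
uniformly in $\setu$. As $\rho_j$ is nondecreasing, this gives
\[
 \Lambda_{\setu^-(\bsk)}^\kappa\prod_{j\in\setu(\bsk)}\vartheta(k_j)
 \lesssim\frac{\omega(\bsk)}{\rho(\bsk)} .
\]
The sum in \eqref{eq:lattice} is therefore $\lesssim\|\cF\|_*^2$, and the
variance bound follows from Theorem~\ref{thm:mixed}.

By \eqref{eq:block}, $Z_\ell(\boldsymbol Y)$ converges in $X$ almost surely, and
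its limit is $\log a$. By \eqref{eq:C1},
$|J(Z_\ell(\boldsymbol Y))|\lesssim e^{C_1\Upsilon}$, which is integrable. So
$\E[J(Z_\ell)]\to\E[F]$. Since $|\E[\cF]|=|\widehat\cF(\bszero)|\le\|\cF\|_*$,
Theorem~\ref{thm:mixed} yields
\[
 |\E[F-F_\ell]|\le\|J(Z_\ell)-F_\ell\|_*+\sum_{k>\ell}\|J(Z_k)-J(Z_{k-1})\|_*
 \lesssim\sum_{k\ge\ell}E_k\lesssim E_\ell .\qedhere
\]
\end{proof}

We turn to the setting of \cite[Thm.~9]{KSSSU}, where the $\psi_j$ need not be
localised.

\begin{theorem}\label{thm:KL}
Let $d\in\{1,2,3\}$ and $f,g\in L^2(D)$. Assume \eqref{ass:B} and
\eqref{ass:KL}. Keep the same $s$ terms of \eqref{eq:field} on all levels,
numbered so that $\bar b_1\ge\dots\ge\bar b_s$. Then for every $\delta>0$ the
rules of Algorithm~\ref{alg} satisfy
\[
 \Var[\cQ_\ell(F_\ell-F_{\ell-1})]\lesssim R^{-1}N_\ell^{-2+\delta}h_\ell^4
 \qquad(\ell\ge0),
\]
with a constant independent of $s$, $\ell$, $N_\ell$ and $R$.
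\end{theorem}

\begin{proof}
Let $\cF:=F_\ell-F_{\ell-1}$. We use the known bound on the mixed first
derivatives
\begin{equation}\label{eq:known}
 |\partial_\setu\cF(\bsy)|\lesssim h_\ell^2\,(|\setu|+5)!\prod_{j\in\setu}(2\bar b_j)
 \prod_{j=1}^se^{9\bar b_j|y_j|},\qquad\setu\subseteq\{1,\dots,s\}.
\end{equation}
For the FE error $\cG(u-u_\ell)$ of the truncated problem this is
\cite[Thm.~7]{KSSSU}, together with the first estimate in the proof of
\cite[Cor.~8]{KSSSU}. This gives \eqref{eq:known} for $\ell\ge1$. For $\ell=0$
one adds the bound
$\|\partial_\setu u\|_V\lesssim|\setu|!\prod_{j\in\setu}(\bar b_j/\log2)/\min_Da$
of \cite[Thm.~14]{GKNSSS}.

Fix $0<r<\kappa<1/2$ with $1+2r\ge2-\delta$, and $0<\eta<1/2-\kappa$. We apply
\eqref{eq:ibp} in each variable of $\setu=\setu(\bsk)$. The other variables
contribute at most
$\prod_j\E e^{9\bar b_j|Y_j|}\le\exp(C\sum_j\bar b_j)<\infty$. Thus
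\[
 |\widehat\cF(\bsk)|\lesssim h_\ell^2\,(|\setu|+5)!\prod_{j\in\setu}C\bar b_j|k_j|^{\eta-1}.
\]
Monotonicity and \eqref{ass:KL} give $\bar b_j\lesssim j^{-1/q}$. For a fixed
$t\in(1,1/q)$ we therefore have $(1+\log j)^\kappa\bar b_j\lesssim j^{-t}$. We now
use $\Lambda_{\setu^-(\bsk)}\le\Lambda_{\setu(\bsk)}$, the bound
\eqref{eq:theta}, and \eqref{eq:sym} with $\lambda=2t-2\kappa>1$. The sum in
\eqref{eq:lattice} is then
\[
 \lesssim h_\ell^4\sum_{n\ge1}C^n(n!)^{2-2\kappa}\sum_{|\setu|=n}\prod_{j\in\setu}j^{-(2t-2\kappa)}
 \le h_\ell^4\sum_{n\ge1}(CC_\lambda)^n(n!)^{2-2t}\lesssim h_\ell^4 .\qedhere
\]
\end{proof}

It remains to show that Theorem~\ref{thm:main} and Corollary~\ref{cor:cost}
cover all Mat\'ern fields. We follow the idea of \cite{BCM}, but use a frame on
$\R^d$, so that no periodic extension is needed.

\begin{proposition}\label{prop:matern}
A centred Gaussian field on $D$ with Mat\'ern covariance of smoothness $\nu>0$
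has the law of a series $\sum_jy_j\psi_j$ that satisfies \eqref{ass:A}.
\end{proposition}

\begin{proof}
The covariance is $(2\pi)^{-d}\int_{\R^d}S(\xi)e^{\ri(x-x')\cdot\xi}\rd\xi$,
where $S(\xi)=c(c'+|\xi|^2)^{-\nu-d/2}$ and $c,c'>0$. Choose smooth, real, even
Meyer windows $\Psi_m$ with $\sum_{m\ge0}\Psi_m^2=1$. Here $\Psi_0$ is supported
in $|\xi|\le\pi$, and $\Psi_m=\Psi(2^{-m}\,\cdot\,)$ for $m\ge1$, with $\Psi$
supported in $\pi/4\le|\xi|\le\pi$. For $n\in\bbZ^d$ define the real functions
\[
 \psi_{m,n}(x):=\frac{2^{-dm/2}}{(2\pi)^d}\int_{\R^d}\Psi_m(\xi)\sqrt{S(\xi)}\,
 e^{\ri(x-2^{-m}n)\cdot\xi}\rd\xi .
\]
Parseval's identity on the cube $[-2^m\pi,2^m\pi]^d$ gives
\[
 \sum_n\psi_{m,n}(x)\psi_{m,n}(x')=(2\pi)^{-d}\int_{\R^d}\Psi_m^2\,S\,e^{\ri(x-x')\cdot\xi}\rd\xi .
\]
Summing over $m$, we see that the series has the required covariance. The
functions $2^{(\nu+d/2)m}(\Psi_m\sqrt S)(2^m\,\cdot\,)$ are supported in a fixed
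ball, and each of their derivatives is bounded uniformly in $m$. Hence, for
every $A>0$,
\begin{equation}\label{eq:decay}
 |\psi_{m,n}(x)|+2^{-m}|\nabla\psi_{m,n}(x)|\le C_A2^{-\nu m}(1+|2^mx-n|)^{-A}.
\end{equation}

Let $D$ lie in the ball of radius $R_0\ge1$ about the origin. Let $t=t(m,n)$ be
the least integer $t\ge0$ with $|n|\le2^{m+t+1}R_0$. We assign $(m,n)$ to the
block $I_M$ with $M:=m+2t$. Then $|I_M|\lesssim\sum_t2^{d(M-t)}\lesssim2^{dM}$.
The members with $t=0$ satisfy the other two conditions in \eqref{ass:A}, by
\eqref{eq:decay} with $A>d$. If $t\ge1$, then
$|2^mx-n|\ge2^{m+t-1}\ge2^{M/2-1}$ for $x\in D$. So \eqref{eq:decay} with
$A=2(\nu+d)$ gives $\chi_{m,n}\lesssim2^{-dM}$ on $D$. These members therefore
satisfy both conditions as well.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BCDM} M.~Bachmayr, A.~Cohen, R.~DeVore, and G.~Migliorati.
Sparse polynomial approximation of parametric elliptic PDEs. Part II: lognormal
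coefficients. {\em ESAIM: M2AN}, 51:341--363, 2017.

\bibitem{BCDS} M.~Bachmayr, A.~Cohen, D.~D\~ung, and Ch.~Schwab.
Fully discrete approximation of parametric and stochastic elliptic PDEs.
{\em SIAM J.\ Numer.\ Anal.}, 55:2151--2186, 2017.

\bibitem{BCM} M.~Bachmayr, A.~Cohen, and G.~Migliorati.
Representations of Gaussian random fields and approximation of elliptic PDEs
with lognormal coefficients. {\em J.\ Fourier Anal.\ Appl.}, 24:621--649, 2018.

\bibitem{BEV} M.~Bachmayr, H.~Eisenmann, and I.~Voulis.
Adaptive stochastic Galerkin finite element methods: optimality and non-affine
coefficients. arXiv:2503.18704, 2025.

\bibitem{BV} M.~Bachmayr and I.~Voulis.
An adaptive stochastic Galerkin method based on multilevel expansions of random
fields: convergence and optimality. arXiv:2109.09136, 2021.

\bibitem{Bak} N.S.~Bakhvalov.
An estimate of the mean remainder term in quadrature formulae.
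{\em USSR Comput.\ Math.\ Math.\ Phys.}, 1:68--82, 1961.

\bibitem{CST} J.~Charrier, R.~Scheichl, and A.L.~Teckentrup.
Finite element error analysis of elliptic PDEs with random coefficients and its
application to multilevel Monte Carlo methods.
{\em SIAM J.\ Numer.\ Anal.}, 51:322--352, 2013.

\bibitem{CKN} R.~Cools, F.Y.~Kuo, and D.~Nuyens.
Constructing lattice rules based on weighted degree of exactness and worst case
error. {\em Computing}, 87:63--89, 2010.

\bibitem{DGS} J.~Dick, T.~Goda, and K.~Suzuki.
Component-by-component construction of randomized rank-1 lattice rules achieving
almost the optimal randomized error rate. {\em Math.\ Comp.}, 91:2771--2801, 2022.

\bibitem{Dung} D.~D\~ung.
Simultaneous spatial-parametric collocation approximation for parametric PDEs
with log-normal random inputs. arXiv:2502.07799, 2025.

\bibitem{DNSZ} D.~D\~ung, V.K.~Nguyen, Ch.~Schwab, and J.~Zech.
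{\em Analyticity and Sparsity in Uncertainty Quantification for PDEs with
Gaussian Random Field Inputs}. Lecture Notes in Math.\ 2334, Springer, 2023.

\bibitem{Giles} M.B.~Giles.
Multilevel Monte Carlo path simulation. {\em Oper.\ Res.}, 56:607--617, 2008.

\bibitem{GW} M.B.~Giles and B.J.~Waterhouse.
Multilevel quasi-Monte Carlo path simulation.
{\em Radon Series Comp.\ Appl.\ Math.}, 8, 2009.

\bibitem{GKNSSS} I.G.~Graham, F.Y.~Kuo, J.A.~Nichols, R.~Scheichl, Ch.~Schwab,
and I.H.~Sloan. Quasi-Monte Carlo finite element methods for elliptic PDEs with
lognormal random coefficients. {\em Numer.\ Math.}, 131:329--368, 2015.

\bibitem{HPS} H.~Harbrecht, M.~Peters, and M.~Siebenmorgen.
Multilevel accelerated quadrature for PDEs with log-normally distributed
diffusion coefficient. {\em SIAM/ASA J.\ Uncertain.\ Quantif.}, 4:520--551, 2016.

\bibitem{HS} L.~Herrmann and Ch.~Schwab.
Multilevel quasi-Monte Carlo integration with product weights for elliptic PDEs
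with lognormal coefficients. {\em ESAIM: M2AN}, 53:1507--1552, 2019.

\bibitem{JK} D.~Jerison and C.E.~Kenig.
The inhomogeneous Dirichlet problem in Lipschitz domains.
{\em J.\ Funct.\ Anal.}, 130:161--219, 1995.

\bibitem{Kaz} Y.~Kazashi.
Quasi-Monte Carlo integration with product weights for elliptic PDEs with
log-normal coefficients. {\em IMA J.\ Numer.\ Anal.}, 39:1563--1593, 2019.

\bibitem{KKNU} P.~Kritzer, F.Y.~Kuo, D.~Nuyens, and M.~Ullrich.
Lattice rules with random $n$ achieve nearly the optimal
$\mathcal O(n^{-\alpha-1/2})$ error independently of the dimension.
{\em J.\ Approx.\ Theory}, 240:96--113, 2019.

\bibitem{KSSSU} F.Y.~Kuo, R.~Scheichl, Ch.~Schwab, I.H.~Sloan, and E.~Ullmann.
Multilevel quasi-Monte Carlo methods for lognormal diffusion problems.
{\em Math.\ Comp.}, 86:2827--2860, 2017. Statements are numbered as in
arXiv:1507.01090.

\bibitem{NK} J.A.~Nichols and F.Y.~Kuo.
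Fast CBC construction of randomly shifted lattice rules achieving
$\mathcal O(n^{-1+\delta})$ convergence for unbounded integrands over
$\mathbb R^s$ in weighted spaces with POD weights.
{\em J.\ Complexity}, 30:444--468, 2014.

\bibitem{Nua} D.~Nualart.
{\em The Malliavin Calculus and Related Topics}. Springer, 2nd edition, 2006.

\bibitem{ODY} D.~Ouyang, J.~Dick, and Z.~Ye.
Randomly shifted lattice rules for SDEs with constant diffusion: error bounds
uniform in time discretization and dimension. arXiv:2611.07424, 2026.

\bibitem{Pan} Z.~Pan.
Dimension-independent convergence rates of randomized nets using
median-of-means. arXiv:2505.13815, 2025.

\bibitem{POH} Z.~Pan, D.~Ouyang, and Z.~He.
Uncertainty quantification using importance-sampled quasi-Monte Carlo with
dimension-independent convergence rates. arXiv:2603.00843, 2026.

\bibitem{TSGU} A.L.~Teckentrup, R.~Scheichl, M.B.~Giles, and E.~Ullmann.
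Further analysis of multilevel Monte Carlo methods for elliptic PDEs with random
coefficients. {\em Numer.\ Math.}, 125:569--600, 2013.

\end{thebibliography}
\end{document}
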